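\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\d{\mathrm{d}}
\def\Mp{M_{\rm P}}
\def\bs{\bar\sigma}
\def\bmu{\bar\mu}
\def\beps{\bar\epsilon}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}\ }

\begin{document}

\title{How Far Is Eternal Inflation from Violating the Smeared Null Energy Condition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smeared null energy condition (SNEC) limits the growth of the Hubble parameter $H$ along a light ray, and eternal inflation depends on such growth. Yu and Cai recently argued that the two are compatible, for one field, comoving weighting and a window of one Hubble time. Within the same stochastic description, we treat all smearing functions at once and find the optimal thresholds, quoted here for $B=1/(32\pi)$. No history violates the SNEC unless $H$ rises by more than a factor $3/2$. For any number of fields, the comoving ensemble obeys the SNEC, and a single trajectory violates it within $N$ $e$-folds with probability at most $(1+N)e^{-I\min(S/\epsilon)}$, where $S$ is the de Sitter entropy and $\epsilon$ the slow-roll parameter. The constant $I$ tends to $10\ln(3/2)-4$ in the semiclassical limit, and this value is attained by the quadratic potential. For one field, the ensemble bound and an exponential bound of the same form survive volume weighting if $\epsilon<5-2\sqrt6$, up to corrections that vanish with $H/\Mp$. Above this value there are eternally inflating models whose volume-weighted trajectories violate the SNEC with probability tending to one.
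\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum fields violate every pointwise energy condition, including the null energy condition (NEC), so restrictions on negative energy must involve averages (see e.g.~\cite{KS}). The smeared null energy condition (SNEC) is a conjectured restriction of this kind on finite segments of null geodesics \cite{FK,FKK}. In cosmology it has been applied to phantom dark energy and bounces \cite{Moghtaderi,ZZ} and to Genesis \cite{YZC}, by evaluating it on chosen families of smearing functions.

Eternal inflation \cite{Linde86} poses a different problem, because the expansion history is random. Quantum diffusion \cite{Starobinsky86} raises the Hubble parameter in some patches, and the coarse-grained geometry of those patches violates the NEC \cite{BV,Winitzki}. Kontou and Olum explained how this can arise from the repeated selection of branches, with no violation in any one quantum state \cite{KO}. One may still ask whether the coarse-grained geometry respects the SNEC.

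Yu and Cai \cite{YC} took up this question for a canonical single field. They showed that the comoving average of $\dot H$ lies well inside the bound for a window of one Hubble time. For single trajectories they estimated the number of $e$-folds $N_{\rm SNEC}$ needed to reach the bound, and found it to be $10^4$ or more times the number $N_{\rm BR}$ after which the background changes appreciably. Their analysis leaves three points open. First, the SNEC is a statement about every smearing function. Second, the trajectory estimate follows only the drift part of $\dot H$, whereas the noise enters the smeared null energy directly. Third, physical-volume weighting, which is what makes inflation eternal, is not included.

In this work we address all three. We first reduce the SNEC, for all smearing functions together, to one first-order equation driven by $\ln H$. We then prove the ensemble bound for every window and any number of fields. We show that $N_{\rm SNEC}$ is exponentially large in $\Mp^2/(\epsilon H^2)$, and determine the optimal exponent. Finally, we extend both bounds to volume-weighted trajectories and find the slope at which they fail.

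The tools have precedents. Completing a square with a Riccati variable is classical Sturm theory. It underlies singularity theorems with weakened energy conditions \cite{FG}, and Fliss and Rolph recently used it to identify pointwise bounds that imply the SNEC \cite{FR}; a related identity appears in \cite{ZZ}. For white-noise potentials, the passage from a Schr\"odinger operator to an escape problem goes back to \cite{FL,Halperin}. Volume-weighted slow roll was derived by a saddle-point method in \cite{LLM96}, and conditioned Langevin equations were applied to inflation in \cite{TV}. To our knowledge, the thresholds and probability bounds below are new. We set $c=\hbar=1$ and write $\Mp$ for the reduced Planck mass.

\section{Exact Limits on the Growth of the Hubble Parameter}
\label{sec:exact}

The SNEC requires that
\begin{equation}
\int\!\d\lambda\,f^2\langle T_{\mu\nu}k^\mu k^\nu\rangle\ge-32\pi B\Mp^2\int\!\d\lambda\left(\frac{\d f}{\d\lambda}\right)^2
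\label{eq:SNEC}
\end{equation}
for every compactly supported $f$ on an achronal null geodesic with affine parameter $\lambda$. We keep $B>0$ arbitrary and quote numbers for the benchmark $B=1/(32\pi)$ \cite{LL}. The condition was proposed for windows shorter than the curvature radius \cite{FK}, and later argued to hold more widely \cite{FKK}. Where we prove that it holds, we do so for all windows. The violations we exhibit use windows longer than a Hubble time.

As in \cite{BV,YC}, we assign to a coarse-grained patch the null energy of a flat Friedmann universe,
\begin{equation}
T_{\mu\nu}k^\mu k^\nu=-2\Mp^2\dot H/a^2,\qquad \d\lambda=a\,\d t .
\label{eq:Tkk}
\end{equation}
This is the model to which all our results refer. A light ray stays within a distance of order $H^{-1}$ of the comoving worldline that it approaches, so one patch history can describe the ray for many $e$-folds.

Let $N=\ln a$, $h=\ln H$ and $b=16\pi B$, and let a subscript $N$ denote a derivative. Since $\d\lambda=e^N\d N/H$, the left side of \eqref{eq:SNEC} minus the right side equals $2\Mp^2Q[f]$, where
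\begin{align}
Q[f]&=\int e^{-N}\left(bHf_N^2\,\d N-f^2\,\d H\right)\nonumber\\
&=\int\d N\,e^{-N}H\left(bf_N^2+2ff_N-f^2\right).
\label{eq:Q}
\end{align}
The second form contains no derivative of $H$. The SNEC is therefore well defined on every continuous history, including a Langevin trajectory. We allow Lipschitz $f$, which can be smoothed with an arbitrarily small change in $Q$. Note also that a violation, $Q[f]<0$, persists under small uniform changes of $h$.

To treat all $f$ together, define
\begin{equation}
L=\tfrac12\ln(1+b),\qquad F(y)=\frac{\cosh L-\cosh y}{\sinh L}.
\label{eq:F}
\end{equation}
The function $F$ is even, vanishes at $y=\pm L$, and satisfies $|F'|\le1$ on $[-L,L]$. Its maximum is
\begin{equation}
s_*=F(0)=\tanh\frac L2,\qquad \frac{4s_*}{(1-s_*)^2}=b .
\label{eq:sstar}
\end{equation}
For $0\le s\le s_*$, let $\ell(s)\in[0,L]$ be the solution of $F(\ell)=s$. At the benchmark, $b=1/2$ and $s_*=5-2\sqrt6\approx0.101$.

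Let $Z(N)>0$ be an auxiliary function, either of bounded variation or an It\^o process. Define $y$ and $x$ by
\begin{equation}
y=\ln(Z/H),\qquad 1+bx=e^{L+y}.
\end{equation}
Subtracting $e^L\int\d(e^{-N}Zf^2)=0$ from \eqref{eq:Q} turns the integrand into $be^{-N}H(f_N^2-2xff_N+xf^2)$ and leaves a term $-e^L\int e^{-N}f^2\d Z$. We complete the square and use $bx(1-x)=(1+bx)F(y)$, which follows from $1+b=e^{2L}$. This gives the identity
\begin{align}
Q[f]={}&b\int\d N\,e^{-N}H\,(f_N-xf)^2\nonumber\\
&+e^L\int e^{-N}f^2\left[F(y)Z\,\d N-\d Z\right].
\label{eq:identity}
\end{align}
Hence the SNEC holds for every $f$ supported in an interval if some $Z$ obeys $\d Z\le F(y)Z\,\d N$ there. The case of equality is the equation
\begin{equation}
\d y=F(y)\,\d N-\d h .
\label{eq:y}
\end{equation}
For constant $H$ it has a stable point at $y=L$ and an unstable point at $y=-L$. A rise of $H$ pushes $y$ from the first toward the second.

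Crossing the unstable point produces a violation. Suppose that $H$ is constant outside $[N_1,N_2]$, and that the solution of \eqref{eq:y} with $y(N_1)=L$ has $y(N_2)<-L$. Extend it by $y=L$ for $N<N_1$ and $y=-L$ for $N>N_2$, so that $Z$ has an upward jump $\Delta Z$ at $N_2$. Choose $f=\exp\int x\,\d N$. Then \eqref{eq:identity} gives
\begin{equation}
Q[f]=-e^{L-N_2}f(N_2)^2\,\Delta Z<0 .
\label{eq:converse}
\end{equation}
Here $f\propto e^N$ in the past and $f$ is constant in the future. Thus $e^{-N}f^2$ decays exponentially at both ends, and $f$ can be cut off without changing the sign of $Q$.

An explicit sufficient condition follows from the choice
\begin{equation}
\ln Z(N)=\ell(s)+sN+\min_{0\le N'\le N}\left[h(N')-sN'\right].
\end{equation}
It satisfies $\d Z\le sZ\,\d N$ and $y\le\ell(s)$. If also $y\ge-\ell(s)$, then $F(y)\ge s$ and \eqref{eq:identity} is nonnegative. Writing out the condition $y\ge-\ell(s)$, we obtain the following.

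\result{1}\textit{A continuous history on $N\ge0$ obeys the SNEC for all smearing functions if, for some $s\in[0,s_*]$ and all $N_1<N_2$,}
\begin{equation}
h(N_2)-h(N_1)\le2\ell(s)+s(N_2-N_1).
\label{eq:R1}
\end{equation}
\textit{In particular, it does so if $H$ never exceeds $1+16\pi B$ times any of its earlier values ($s=0$), or if $h_N\le s_*$ throughout ($s=s_*$).}
\medskip

Both constants are optimal. For a step from $H_1$ to $H_2$ at $N=0$, the function $f=\min(e^N,1)$ gives
\begin{equation}
Q=(1+b)H_1-H_2 .
\label{eq:step}
\end{equation}
If this is negative, it stays negative when the step is replaced by a steep ramp and $f$ is cut off. For $H=e^{sN}$, the function $f=e^{(1-s)N/2}\sin(\pi N/\Delta N)$ on $[0,\Delta N]$ gives
\begin{equation}
Q=\frac{\Delta N}{2}\left[\frac{b\pi^2}{\Delta N^2}+\frac{b(1-s)^2}{4}-s\right].
\label{eq:power}
\end{equation}
By \eqref{eq:sstar}, this is negative for large $\Delta N$ whenever $s_*<s<1$.

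\section{SNEC Bounds in Stochastic Eternal Inflation}
\label{sec:eternal}

We now consider any number of slowly rolling scalars, with an arbitrary field-space metric and $3\Mp^2H^2=V$. In $e$-fold time, their coarse-grained motion is the diffusion with generator
\begin{equation}
\mathcal L=-\Mp^2\frac{\nabla V}{V}\cdot\nabla+\frac{H^2}{8\pi^2}\nabla^2 .
\label{eq:generator}
\end{equation}
For one field this is the It\^o process of \cite{YC}, with $\d N=H\d t$. We define
\begin{equation}
\epsilon=\frac{\Mp^2|\nabla V|^2}{2V^2},\quad \eta=\frac{\Mp^2\nabla^2V}{V},\quad S=\frac{8\pi^2\Mp^2}{H^2}.
\end{equation}
It\^o's formula applied to $h=\frac12\ln V+\text{const}$ gives
\begin{gather}
\d h=\mu\,\d N+\sigma\,\d W,\label{eq:h}\\
\mu=-\epsilon+\frac{\eta-2\epsilon}{2S},\qquad \sigma^2=\frac{\epsilon}{S},
\label{eq:musigma}
\end{gather}
where $W$ is a standard Brownian motion.

A trajectory starts at $N=\lambda=0$ in a bounded, connected, open inflating region, on whose closure $V$ is smooth and positive. The extreme values of $H$ there are $H_\pm=e^{h_\pm}$, and $S_+$ is the entropy at $H_+$. When a trajectory leaves the region or reaches a time cutoff, we continue it with constant $H$.

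Result 1 already settles a large class of models. If
\begin{equation}
V_{\max}/V_{\min}\le(1+16\pi B)^2 ,
\label{eq:band}
\end{equation}
then \emph{every} trajectory obeys the SNEC, however long it lasts and however it is weighted or selected. The benchmark value of the right side is $9/4$. This covers any hilltop or plateau down to $4/9$ of its height. For the Starobinsky potential $V\propto(1-e^{-\sqrt{2/3}\,\phi/\Mp})^2$, it covers the whole range $\phi>0$ with $\epsilon\le1/3$.

Condition \eqref{eq:band} is also necessary for all trajectories to obey the SNEC. If it fails, there is a path in the region that waits at a low point, rises quickly by a factor greater than $1+b$, and waits again. By \eqref{eq:step}, this path and all nearby paths violate the SNEC. A nondegenerate diffusion gives positive probability to every uniform neighborhood of a continuous path issuing from its initial point \cite{SV}. For potentials with a larger range, such as those of chaotic inflation, we must therefore ask about averages and probabilities.

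\subsection{Ensemble-Level Bound}
\label{subsec:ensemble}

Let $f$ be any prescribed function of $\lambda$, compactly supported in $\lambda>0$. As a function of $N$ it is random, but it depends only on the past, because $\lambda(N)=\int_0^Ne^{N'}\d N'/H$. We take $Z=H$ in \eqref{eq:identity}, so that $F(y)=s_*$, and use
\begin{equation}
\d H/H=\nu\,\d N+\sigma\,\d W,\qquad \nu=-\epsilon+\frac{\eta-\epsilon}{2S},
\end{equation}
with $\nu=\sigma=0$ after exit. The stochastic integral has a bounded integrand on a bounded range of $N$, so its mean vanishes. Dropping the square, we find
\begin{equation}
\langle Q[f]\rangle\ge e^L\left\langle\int\d N\,e^{-N}f^2H\,(s_*-\nu)\right\rangle .
\end{equation}

\result{2}\textit{For any number of fields, the comoving ensemble obeys the SNEC for every smearing function if, throughout the inflating region,}
\begin{equation}
-\epsilon+\frac{\eta-\epsilon}{2S}\le s_* .
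\label{eq:R2}
\end{equation}

It suffices that $\eta\le2s_*S$, which slow roll satisfies by a wide margin. The left side of \eqref{eq:R2} is the combination found in \cite{YC}, where it was compared with $4\pi B$ for a single short window over which the redshift was neglected. Equation~\eqref{eq:power} shows that $s_*=4\pi B\,[1+\mathcal O(B)]$ is the largest growth rate allowed by all windows.

\subsection{Single-Trajectory Bound}
\label{subsec:single}

Let $\mathcal P(N)$ be the probability that a trajectory violates the SNEC for at least one $f$ supported in $[0,N]$. The function $f$ may be chosen after the trajectory is known. We assume only that $h$ has the form \eqref{eq:h}, with $\sigma\le\bs$ and $\mu\le\bmu$ for some constants $\bs>0$ and $\bmu\ge0$. We set
\begin{equation}
s=\bmu+\bs,\qquad s_1=\bmu+2\bs,\qquad \ell_1=\ell(s_1),
\end{equation}
and suppose that $s_1<s_*$.

Solve $Z_N=F(y)Z$ along the trajectory with $y(0)=L$, and let $\tau$ be the first time at which $y=-\ell_1$. Since $F\le s_*$, the solution exists up to $\tau$. By \eqref{eq:identity} the SNEC holds on $[0,\tau]$, so
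\begin{equation}
\mathcal P(N)\le{\rm Prob}(\tau\le N).
\end{equation}

To bound this escape probability, define
\begin{equation}
\gamma(y)=\frac{2\,[F(y)-s]_+}{\bs^2},\qquad G(y)=\exp\int_y^{\ell_1}\!\gamma(y')\,\d y',
\end{equation}
where $[X]_+=\max(X,0)$. On $y\ge-\ell_1$, the function $G$ is bounded and continuously differentiable, with piecewise continuous $G''$. It is constant for $y\ge\ell(s)$. From \eqref{eq:y} and \eqref{eq:h}, the drift of $G(y)$ for $y<\ell(s)$ is
\begin{equation}
G\left[-\gamma(F-\mu)+\tfrac12\sigma^2(\gamma^2-\gamma')\right]\le G\,(1-\gamma\bs).
\label{eq:Gdrift}
\end{equation}
Here we used $\frac12\sigma^2\gamma^2\le\gamma(F-s)$, $\frac12\sigma^2|\gamma'|\le|F'|\le1$ and $s-\mu\ge\bs$.

For $|y|\le\ell_1$ we have $\gamma\bs\ge2$, and the drift is negative. For $y>\ell_1$ we have $G\le1$, and the drift is at most $1$. Stopping at $\min(\tau,N)$ and using $G(L)\le1$ gives
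\begin{equation}
G(-\ell_1)\,{\rm Prob}(\tau\le N)\le1+N .
\end{equation}
Finally, $G(-\ell_1)\ge e^{I(s_1)/\bs^2}$, where for $0\le s\le s_*$
\begin{equation}
I(s)=2\!\int\![F(y)-s]_+\,\d y=\frac{4(\ell\cosh\ell-\sinh\ell)}{\sinh L}
\label{eq:I}
\end{equation}
with $\ell=\ell(s)$. This function is positive for $s<s_*$. Since $I'(s)=-4\ell(s)$, it obeys $I(s)\ge I_0-4Ls$, with
\begin{equation}
I_0=I(0)=4(L\coth L-1).
\end{equation}
At the benchmark, $I_0=10\ln(3/2)-4\approx0.0547$.

For later use, we note that the bound on $\mu$ is not needed near the bottom of the region. Initially $\ln Z\ge L+h_-$. If $\ln Z$ were below this value before $\tau$, we would have $|y|<L$, and $Z$ would be increasing. Hence $\ln Z\ge L+h_-$ up to $\tau$. Wherever $h-h_-\le s$, this gives $y\ge L-s\ge\ell(s)$, the last step following from $|F'|\le1$. There $G$ is constant, and $\mu$ drops out of its drift.

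\result{3}\textit{Let $\sigma\le\bs$ everywhere, and let $\mu\le\bmu$ wherever $h-h_->\bmu+\bs$, with $\bmu\ge0$ and $\bmu+2\bs<s_*$. Then}
\begin{equation}
\mathcal P(N)\le(1+N)\exp\left[-\frac{I(\bmu+2\bs)}{\bs^2}\right].
\label{eq:R3}
\end{equation}

For comoving trajectories with any number of fields, we may take $\bs^2=\max(\epsilon/S)$ and $\bmu=\max[\eta/(2S)]_+$. Both vanish in the semiclassical limit, so $I\to I_0$. If $N_{\rm SNEC}$ denotes the median time to the first violation, then
\begin{equation}
N_{\rm SNEC}\ge\tfrac12\,e^{I(\bmu+2\bs)/\bs^2}-1 .
\label{eq:Nsnec}
\end{equation}
In the present notation, the estimate of \cite{YC} is $N_{\rm SNEC}\approx(2\pi B)^2/[\sigma^2(\eta-\epsilon)^2]$, a power of $1/\sigma$. For $H\le10^{-3}\Mp$, $\epsilon\le10^{-2}$ and $|\eta|\le1$, Eq.~\eqref{eq:Nsnec} gives $\ln N_{\rm SNEC}>4\times10^8$. No fixed background has been assumed, so the bound remains valid after $N_{\rm BR}$.

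We now show that $I_0$ cannot be improved. For $V=m^2\phi^2/2$,
\begin{equation}
\sigma^2=\frac{m^2}{24\pi^2\Mp^2},\qquad \mu=-\epsilon-\frac{\sigma^2}{2},
\end{equation}
so $\sigma$ is constant, and \eqref{eq:R3} applies with $\bmu=0$ and $\bs=\sigma$. Start at the onset of self-reproduction, $\epsilon=\sigma$, and take the inflating region to be $|h-h(0)|<4L+1$. Since $\epsilon\propto H^{-2}$, we have $\mu=\mathcal O(\sigma)$ throughout the region.

For small $\delta>0$, let $y$ decrease from $L$ to $-L-\delta$ according to $y_N=-|F(y)|-\delta$. Define a history by \eqref{eq:y}, that is, by $h_N=F+|F|+\delta$, with long intervals of constant $H$ before and after. Its total rise is at most $4L+\delta$, so it stays in the region. By \eqref{eq:converse}, it violates the SNEC, and so does every history in a small uniform neighborhood of it. Its action is
\begin{align}
\frac12\int h_N^2\,\d N&=\frac12\int_{-L-\delta}^{L}\frac{(F+|F|+\delta)^2}{|F|+\delta}\,\d y\nonumber\\
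&\le I_0+4L\delta+\delta^2/2 .
\end{align}

Schilder's theorem \cite{DZ} states that, on a fixed interval, the probability that $\sigma W$ lies in a given uniform neighborhood of a path with action $A$ is at least $e^{-[A+o(1)]/\sigma^2}$ as $\sigma\to0$. The drift shifts $h$ by only $\mathcal O(\sigma N)$, so the same bound holds for $h-h(0)$. Combining this with \eqref{eq:R3}, we find that for every $\delta'>0$ and every sufficiently large fixed $N$,
\begin{equation}
-I_0-\delta'\le\liminf_{m\to0}\sigma^2\ln\mathcal P\le\limsup_{m\to0}\sigma^2\ln\mathcal P\le-I_0 .
\label{eq:sharp}
\end{equation}
At the benchmark this reads $\ln\mathcal P\simeq-12.9\,\Mp^2/m^2$. As $\delta\to0$, the optimal path has $h_N\le2s_*$ and a total rise of $4L$. It therefore takes at least $2L/s_*\approx4$ $e$-folds, and does not rely on a sudden jump.

\subsection{Volume-Weighted Trajectories}
\label{subsec:volume}

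Volume weighting favors the trajectories that climb, by factors that can outweigh an exponentially small comoving probability. It therefore needs a separate analysis. We take one canonical field on an interval, each end of which lies at $H=H_-$ or $H=H_+$. The potential need not be monotonic. We assume
\begin{equation}
\epsilon\le\beps\le\tfrac12,\qquad|\eta|\le1,\qquad\text{and set}\quad\bs^2=\beps/S_+ .
\label{eq:hyp}
\end{equation}
Trajectories that are still inflating at proper time $t_c$ receive the weight $e^{3N(t_c)}$, and the others are discarded.

Let $\psi(\phi,t)$ be the comoving mean of this weight for cutoff $t$ and initial value $\phi$. It is smooth and positive inside the interval, and it obeys $\partial_t\psi=H(\mathcal L+3)\psi$. The weighted process is the Doob transform \cite{Doob} of the comoving one. It has the same noise, and the drift of $h$ becomes
\begin{equation}
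v=\mu+u,\qquad u=\frac{H^2}{4\pi^2}\,h'\,\frac{\psi'}{\psi},
\end{equation}
where primes now denote $\partial_\phi$ and $\psi$ is evaluated at the remaining time $t_c-t$.

We can bound $v$ without solving for $\psi$. Extending the cutoff by $\delta t$ multiplies each weight by at most $e^{3H_+\delta t}$. Hence $\partial_t\ln\psi\le3H_+$, and at each time
\begin{equation}
\mathcal L\psi=q\psi,\qquad q\le3\left(H_+/H-1\right).
\label{eq:q}
\end{equation}
Where $V'\neq0$, we use $h$ as the coordinate. Then $\mathcal L=\mu\partial_h+\frac12\sigma^2\partial_h^2$ and $u=\sigma^2\partial_h\ln\psi$. From $\partial_h\epsilon=2(\eta-2\epsilon)$ and $\partial_hS=-2S$ we have $\partial_h\sigma^2=2(\eta-\epsilon)/S$, and \eqref{eq:q} becomes
\begin{equation}
\sigma^2\partial_hu=-u^2+\left(2\epsilon+\frac\eta S\right)u+2\sigma^2q .
\end{equation}
In terms of $w=u-\epsilon$,
\begin{gather}
\sigma^2\partial_hw=-w^2+\frac{\eta w}{S}+\epsilon^2+\sigma^2(2q-\eta+4\epsilon),\label{eq:w}\\
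v=w+\frac{\eta-2\epsilon}{2S}.\label{eq:vw}
\end{gather}
The approximation $w^2\approx\epsilon^2+2\sigma^2q$ corresponds to the saddle-point treatment of \cite{LLM96}. We need an inequality instead.

By \eqref{eq:hyp} and \eqref{eq:q}, $\sigma^2(4\epsilon-\eta)\le3\bs^2$ and
\begin{equation}
2\sigma^2q\le6\bs^2\,\frac{H}{H_+}\left(1-\frac{H}{H_+}\right)\le\frac32\bs^2 .
\end{equation}
Set $C=(\beps^2+\frac92\bs^2)^{1/2}$ and $r=w-C-1/S_+$. Wherever $r>0$, Eq.~\eqref{eq:w} gives
\begin{equation}
\sigma^2\partial_hr\le-w\left(w-1/S_+\right)+C^2\le-r^2 ,
\end{equation}
and hence $\partial_h(1/r)\ge1/\bs^2$.

Start from a point with $r>0$ and move toward smaller $h$. Then $r$ grows, so we cannot meet a critical point of $V$, where $w=0$. We therefore reach an end of the interval, which must lie at $h_-$. Integrating $\partial_h(1/r)\ge1/\bs^2$ from that end gives $r\le\bs^2/(h-h_-)$. With \eqref{eq:vw} and $C\le\beps+\frac94\bs$, we conclude that at all times
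\begin{equation}
v\le v_0+\frac{\bs^2}{h-h_-},\qquad v_0=\beps+\frac94\bs+\frac{2}{S_+}.
\label{eq:v}
\end{equation}

Now define
\begin{equation}
s_V=\beps+5\bs+\frac2{S_+},
\end{equation}
and suppose that $s_V<s_*$. Take $\bmu=s_V-2\bs$. Wherever $h-h_->\bmu+\bs\ge4\bs$, Eq.~\eqref{eq:v} gives $v\le v_0+\bs/4\le\bmu$. Thus Result 3 applies to the weighted process.

For the weighted average, we use \eqref{eq:identity} with
\begin{equation}
\ln Z=h_-+\kappa(D),\qquad\kappa=\sqrt{D^2+\bs^2},
\end{equation}
where $D=h-h_-$. Then $0<y\le\bs<L$, so $F(y)\ge s_*-\bs$. The derivatives of $\kappa$ obey $0\le\kappa_D\le\min(1,D/\bs)$ and $\kappa_{DD}\le1/\bs$. The drift of $\d Z/Z$ is therefore
\begin{equation}
\kappa_Dv+\tfrac12\sigma^2\left(\kappa_{DD}+\kappa_D^2\right)\le v_0+\tfrac32\bs+\tfrac12\bs^2 .
\end{equation}
Since $\bs<1/5$, this is at most $s_V-\bs$, which is less than $F(y)$. The stochastic integral again has zero mean, so $\langle Q[f]\rangle\ge0$.

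\result{4}\textit{Assume \eqref{eq:hyp} and $s_V<s_*$. For every initial field value and every cutoff $t_c$, the volume-weighted ensemble obeys the SNEC for all smearing functions. The fraction of the volume whose history violates it within the first $N$ $e$-folds is at most}
\begin{equation}
(1+N)\exp\left[-I(s_V)\,S_+/\beps\,\right].
\label{eq:R4}
\end{equation}

For the parameters quoted below \eqref{eq:Nsnec}, the exponent exceeds $3.6\times10^8$. The same proof covers a scale-factor cutoff, for which $q\le0$.

As $S_+\to\infty$, the hypothesis $s_V<s_*$ reduces to $\beps<s_*$. This threshold is optimal. Assume $s_*<\epsilon_0\le1/2$, and take a nondecreasing potential that obeys \eqref{eq:hyp} with $\beps=\epsilon_0$. Let it begin at $h_-$ with an exponential segment, $\epsilon=\epsilon_0$ and $\eta=2\epsilon_0$, and end in a flat stretch of width $\Delta\phi$. We first let $t_c\to\infty$, and then scale $V$ down by a constant factor, so that $\bs\to0$.

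In the first limit, $\psi$ becomes proportional to the principal eigenfunction of $H(\mathcal L+3)$ \cite{LLM94}. Its eigenvalue $\Lambda$ is at least the Dirichlet eigenvalue of the flat stretch,
\begin{equation}
\Lambda\ge3H_+-\frac{H_+^3}{8\Delta\phi^2}.
\end{equation}
This is positive once $V$ is small enough. Inflation is then eternal, and $q=\Lambda/H-3\ge-3$. On the exponential segment we have $v=w$, and for $w>0$ Eq.~\eqref{eq:w} gives
\begin{equation}
\sigma^2\partial_hw\ge-w^2+\epsilon_0^2-6\bs^2 .
\end{equation}
The eigenfunction has a simple zero at the lower end, so $w\to+\infty$ there. The last inequality then keeps $w\ge(\epsilon_0^2-6\bs^2)^{1/2}$ along the whole segment.

Together with \eqref{eq:v}, this shows that $v\to\epsilon_0$ uniformly on the segment away from $h_-$, while the noise tends to zero. A trajectory that starts inside the segment therefore converges in probability, uniformly in $N$, to $h=h(0)+\epsilon_0N$ for as long as that path stays on the segment. It climbs along the time reverse of the classical solution, as is familiar for rare upward fluctuations \cite{ACJ}. Choosing the segment long enough for \eqref{eq:power} to be negative, we obtain the converse of Result 4.

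\result{5}\textit{For every $\epsilon_0$ with $s_*<\epsilon_0\le1/2$, there are eternally inflating models with $\epsilon\le\epsilon_0$ and $|\eta|\le1$, and initial field values, for which the late-time volume fraction with SNEC-violating histories tends to one as $H_+/\Mp\to0$.}

\section{Conclusion and Discussion}
\label{sec:con}

We have determined how far stochastic eternal inflation is from violating the SNEC, allowing all smearing functions. On any history, a violation requires the potential to rise by more than a factor $(1+16\pi B)^2$. This turns the conclusion of \cite{YC}, that backreaction comes first, into an exact statement with the best constant. Models with a smaller range of $V$ never violate the SNEC. Models with a larger range do so with positive probability, but for comoving trajectories that probability is exponentially small in $S/\epsilon$, with the optimal coefficient $I_0=4(L\coth L-1)$. Volume weighting preserves the ensemble bound and the exponential suppression up to $\epsilon=s_*$ in the semiclassical limit, and can overturn the suppression beyond that slope.

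These results are statements about the coarse-grained model defined by \eqref{eq:Tkk} and \eqref{eq:generator}. The model neglects spatial gradients and the finite correlation time of the noise. It also neglects corrections to slow roll, which could shift the threshold in Results 4 and 5 by a relative amount of order $\epsilon$. Result 1 uses only \eqref{eq:Tkk}, and is independent of the noise and of the field content. The violations in \eqref{eq:sharp} and Result 5 occur on selected branches. In line with \cite{KO}, they are not counterexamples to the SNEC for the expectation value in a single quantum state.

Finally, our treatment of volume weighting is restricted to one field, except when \eqref{eq:band} holds. Result 3 applies to any number of fields, so a multi-field version of the drift bound \eqref{eq:v} would remove this restriction.

\end{document}
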